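\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{restateA}{Theorem \ref{main}}
\newtheorem*{restateB}{Theorem \ref{bijection}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{figure}{section}
\newcommand{\Pipes}{\mathit{Pipes}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tH}{\mathsf{H}}

\title{Maximal Degree Bumpless Pipe Dreams\\ for Arbitrary Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hafner showed that, in a bumpless pipe dream of a vexillary permutation, the number of up-elbows on each pipe is at most the difference between the corresponding entries of the Rajchgot code and the Lehmer code. She conjectured that the same bound holds for every permutation. We prove this conjecture, and show that the bumpless pipe dreams attaining the bound on every pipe are exactly those which contribute maximal degree terms to the Grothendieck polynomial. We then classify these bumpless pipe dreams, by an explicit bijection with pairs of semistandard tableaux having prescribed left keys. This gives a bijective proof of the Pechenik--Speyer--Weigandt factorization of the top degree component of a double Grothendieck polynomial, and expresses the two factors as Demazure atoms.
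\end{abstract}

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS82} defined the \textbf{Grothendieck polynomials} $\mathfrak G_\omega(\mathbf x)$, for $\omega\in S_n$, in order to compute with Schubert classes in the K-theory of the flag variety. Put $\delta=(n-1,\ldots,1,0)$, let $s_i$ be the transposition $(i,i+1)$, and let $\partial_if=(f-s_if)/(x_i-x_{i+1})$. The polynomial of the longest permutation is $\mathbf x^\delta$, and the others are determined by
\[\mathfrak G_{\omega s_i}=\partial_i\big((1-x_{i+1})\mathfrak G_\omega\big)\qquad\text{whenever }\omega(i)>\omega(i+1).\]

We study them through the model of Lam, Lee, and Shimozono \cite{LLS} and Weigandt \cite{Wei}. A \textbf{bumpless pipe dream} (BPD) fills the $n\times n$ grid with copies of
\begin{center}
\begin{tikzpicture}[scale=.55]
\foreach \s/\t in {0/blank,3.4/vertical,6.8/horizontal,10.2/cross,13.6/up-elbow,17/down-elbow}
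 {\draw[gray] (\s,0) rectangle (\s+1,1); \node at (\s+.5,-.5) {\small\t};}
\draw[thick] (3.9,0)--(3.9,1) (6.8,.5)--(7.8,.5) (10.7,0)--(10.7,1) (10.2,.5)--(11.2,.5);
\draw[thick,rounded corners=6pt] (13.6,.5)--(14.1,.5)--(14.1,1);
\draw[thick,rounded corners=6pt] (17.5,0)--(17.5,.5)--(18,.5);
\end{tikzpicture}
\end{center}
so that the segments join into $n$ pipes, which enter along the bottom of the grid and exit along its right side. Pipe $i$ enters in column $i$ and travels north and east. When two pipes that have already crossed meet in a cross tile, the tile is redrawn as a \textbf{bump}: the pipe from the west turns north and the pipe from the south turns east. The word ``pipe'' always refers to the paths obtained in this way. We write $P\in\Pipes(\omega)$ if pipe $\omega(a)$ exits in row $a$ for all $a$. An \textbf{up-elbow of a pipe} is a place where it turns from east to north, either in an up-elbow tile or in a bump.

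Let $D(P)$ be the set of blank tiles of $P$ and $U(P)$ the set of up-elbow tiles (bumps are not included). A \textbf{marked BPD} is a pair $(P,S)$ with $S\subseteq U(P)$. By \cite[Theorem 1.1]{Wei}, the double Grothendieck polynomial is
\begin{equation}\label{weigandt}
\mathfrak G_\omega(\mathbf x;\mathbf y)=\sum_{P\in\Pipes(\omega)}\ \sum_{S\subseteq U(P)}(-1)^{|D(P)|+|S|-\ell(\omega)}\prod_{(a,b)\in D(P)\cup S}(x_a+y_b-x_ay_b),
\end{equation}
where $\ell(\omega)$ is the number of inversions, and $\mathfrak G_\omega(\mathbf x)=\mathfrak G_\omega(\mathbf x;\mathbf 0)$. The top degree component of $(-1)^{\ell(\omega)}\mathfrak G_\omega(\mathbf x;\mathbf y)$ is the \textbf{double Castelnuovo--Mumford polynomial} $\mathfrak{CM}_\omega(\mathbf x;\mathbf y)$.

Define $\lambda(\omega)=(\lambda_1,\ldots,\lambda_n)$ so that the longest increasing subsequence of $\omega$ starting with $\omega(p)$ has length $\lambda_p+1$. The \textbf{Rajchgot code} and the \textbf{Lehmer code} of $\omega$ have entries
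\[r_p=n-p-\lambda_p,\qquad c_p=|\{q>p:\omega(q)<\omega(p)\}|.\]

\begin{theorem}[\cite{PSW}]\label{psw}
The degree of $\mathfrak G_\omega(\mathbf x)$ is $\sum_pr_p$, and $\mathfrak{CM}_\omega(\mathbf x;\mathbf y)$ is the product of a polynomial in $\mathbf x$ and a polynomial in $\mathbf y$.
\end{theorem}

For \textbf{vexillary} (that is, $2143$-avoiding) permutations, whose BPDs have no bumps, Hafner refined the degree formula to a statement about individual pipes.

\begin{theorem}[\cite{Haf}, Theorem 1.3]\label{hafner}
Let $\omega$ be vexillary and $P\in\Pipes(\omega)$. Each pipe $i$ has at most $r_{\omega^{-1}(i)}-c_{\omega^{-1}(i)}$ up-elbows, with equality if $(P,U(P))$ gives a maximal degree term of $\mathfrak G_\omega$.
\end{theorem}

\begin{conjecture}[\cite{Haf}, Conjecture 2.1]\label{conj}
The upper bound of Theorem \ref{hafner} holds for every permutation, with up-elbows in bumps included in the count.
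\end{conjecture}

Much has been learned since. The degree formula has further proofs and interpretations, due to Dreyer, M\'esz\'aros, and St.~Dizier \cite{DMS} and to Pan and Yu \cite{PY}, and \cite{DMS} also proves the conjecture of \cite{Haf} on leading terms. The support of every Grothendieck polynomial is now known to be $M^\natural$-convex; see \cite{CR} and also \cite{NW}. The results closest to ours are the following. Chou and Yu \cite{CY24} constructed one distinguished maximal degree pipe dream for each permutation, and Han and Sun \cite{HS} gave an algorithm producing one distinguished maximal degree marked BPD. Chou and Yu \cite{CY25} also found a direct formula for the top degree component when $\omega$ is an inverse fireworks permutation. To our knowledge, Conjecture \ref{conj} has remained open. Our first result proves it and extends all of Theorem \ref{hafner}.

\begin{theorem}\label{main}
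Let $\omega\in S_n$ be arbitrary and let $P\in\Pipes(\omega)$. Each pipe $i$ has at most $r_{\omega^{-1}(i)}-c_{\omega^{-1}(i)}$ up-elbows, including those in bumps. Some $P$ attains all $n$ bounds at once, and $(P,S)$ gives a maximal degree term of $\mathfrak G_\omega$ if and only if $P$ attains all of them and $S=U(P)$.
\end{theorem}

We call $P$ \textbf{tight} if it attains all $n$ bounds. Our second result lists the tight BPDs. Give each pipe a \textbf{height} which starts at $0$, rises by one in each vertical tile, and falls by one in each horizontal tile. The height of a vertical or horizontal tile is the larger of the heights at its two ends. Let $H_k(P)$ be the set of rows containing a horizontal tile of height $k$, and $V_k(P)$ the set of columns containing a vertical tile of height $k$.

We regard the columns $T_1,T_2,\ldots$ of a semistandard tableau $T$ as sets. To form $X\triangleleft Y$, go through $Y$ from largest to smallest, match each element with the largest unmatched element of $X$ not exceeding it, and keep the matched elements of $X$. The \textbf{left key} of $T$ is the tableau whose $k$th column is
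\[T_1\triangleleft(T_2\triangleleft(\cdots\triangleleft T_k)).\]
This is Willis's description \cite{Wil} of the left key of Lascoux and Sch\"utzenberger \cite{LS90}. For $\mu\in\mathbb Z_{\ge0}^n$, let $\mathcal T(\mu)$ be the set of semistandard tableaux with entries in $[n]=\{1,\ldots,n\}$ whose left key has $k$th column $\{i:\mu_i\ge k\}$ for all $k\ge1$.

\begin{theorem}\label{bijection}
For every $\omega\in S_n$, sending $P$ to the two tableaux with columns $H_1(P),H_2(P),\ldots$ and $V_1(P),V_2(P),\ldots$ is a bijection from the tight BPDs of $\omega$ to $\mathcal T(\lambda(\omega))\times\mathcal T(\lambda(\omega^{-1}))$.
\end{theorem}

The inverse map is given in closed form by Lemma \ref{encoding}. Let $F_\mu(\mathbf x)=\sum_{T\in\mathcal T(\mu)}\mathbf x^T$, where $\mathbf x^T$ records the content of $T$. Since evacuation exchanges left and right keys, $F_\mu$ is the \textbf{Demazure atom} of \cite{LS90} with index $(\mu_n,\ldots,\mu_1)$ in the variables $x_n,\ldots,x_1$.

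\begin{corollary}\label{atoms}
For every $\omega\in S_n$,
\[\mathfrak{CM}_\omega(\mathbf x;\mathbf y)=\mathbf x^\delta F_{\lambda(\omega)}(\mathbf x^{-1})\cdot\mathbf y^\delta F_{\lambda(\omega^{-1})}(\mathbf y^{-1}).\]
The top degree component of $\mathfrak G_\omega(\mathbf x)$ is $\pm|\mathcal T(\lambda(\omega^{-1}))|\,\mathbf x^\delta F_{\lambda(\omega)}(\mathbf x^{-1})$.
\end{corollary}

The existence of a factorization is due to \cite{PSW}. Theorem \ref{bijection} shows that the set of maximal degree BPDs is itself a product.

Section 2 introduces the height function and proves Theorem \ref{main}. Section 3 proves Theorem \ref{bijection} and Corollary \ref{atoms}, and ends with examples.

\section{Up-Elbows in Bumpless Pipe Dreams}

Rows are numbered from the top and columns from the left. For $0\le a,b\le n$, the \textbf{vertex} $(a,b)$ is the grid point with $a$ rows above it and $b$ columns to its left, so it is the southeast corner of tile $(a,b)$. Let $R_a$ and $C_b$ be the horizontal and vertical grid lines through it. An \textbf{edge} is a side of a tile, and it is \textbf{occupied} if a pipe passes through it. The six tiles are exactly the patterns in which the south and west sides together carry as many pipes as the north and east sides.

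A \textbf{cut} is a path along edges from $(0,0)$ to $(n,n)$ with south and east steps. Each pipe meets each cut once, so a cut orders the pipes. We start with the standard sorting description of the permutation of a BPD; compare \cite{Wei}.

\begin{lemma}\label{sorting}
Let $P\in\Pipes(\omega)$.
\begin{enumerate}
\item[(i)] In every cross tile, redrawn or not, the larger pipe leaves to the north.
\item[(ii)] Pipes $i<j$ cross if and only if $\omega^{-1}(i)>\omega^{-1}(j)$. If they do not cross, then $i$ precedes $j$ on every cut.
\item[(iii)] The transpose of $P$ lies in $\Pipes(\omega^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sweep a cut across the grid one tile at a time, from the left and bottom sides to the top and right sides. The word read along it changes from $12\cdots n$ to $\omega$. It changes only at true crossings, where two adjacent letters are exchanged. Hence two pipes are out of order on a cut exactly when they have crossed before reaching it. This gives (ii).

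At a cross tile, the pipe from the west immediately precedes the pipe from the south. If the former is smaller, the two have not yet crossed, so they cross here. If it is larger, they bump. This gives (i).

Thus each cross tile puts the letters in positions $m,m+1$ into decreasing order, where $m-1$ pipes pass northwest of the tile. In other words, $\omega$ is the Demazure product of the transpositions $s_m$, taken in the order of the sweep. Transposing $P$ preserves each $m$ and reverses the sweep, which inverts the product.
\end{proof}

Define $h$ on the vertices by $h(n,n)=0$ and the following rule. A step north or west along an edge increases $h$ by $1$ if the edge is unoccupied, and preserves $h$ if it is occupied. The description of the six tiles makes this consistent. (This $h$ is a corner sum function of the alternating sign matrix of $P$.) We have
\begin{equation}\label{boundary}
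h(a,n)=h(n,b)=0,\qquad h(a,0)=n-a,\qquad h(0,b)=n-b.
\end{equation}
Conversely, a function satisfying \eqref{boundary} and increasing by $0$ or $1$ at each step north or west comes from a unique BPD.

The height of an occupied edge is the common value of $h$ at its ends. It does not change along a pipe, except in vertical and horizontal tiles, which we call \textbf{straight}. A vertical tile of height $k$ has $h=k$ at its north corners and $h=k-1$ at its south corners. A horizontal tile of height $k$ has $h=k$ at its west corners and $h=k-1$ at its east corners. This agrees with the heights defined in the introduction.

Let $u_i$ and $v_i$ be the numbers of up-elbows and vertical tiles of pipe $i$. Since the pipe starts and ends at height $0$, it also has $v_i$ horizontal tiles.

\begin{lemma}\label{counts}
Let $P\in\Pipes(\omega)$.
\begin{enumerate}
\item[(i)] If $p=\omega^{-1}(i)$, then $u_i+v_i=n-p-c_p$.
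\item[(ii)] Row $a$ has $n-a$ tiles which are horizontal or lie in $D(P)\cup U(P)$. Column $b$ has $n-b$ tiles which are vertical or lie in $D(P)\cup U(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pipe $i$ leaves a tile through its north side exactly once in each of the rows $p+1,\ldots,n$. It does so in a vertical tile, at an up-elbow, or at a true crossing. By Lemma \ref{sorting}, the true crossings at which it travels north are its crossings with smaller pipes, and there are $c_p$ of these. This proves (i).

The tiles listed for row $a$ are those with unoccupied south side, and $R_a$ has $h(a,0)-h(a,n)=n-a$ unoccupied edges. The argument for columns is the same.
\end{proof}

Bounding up-elbows from above therefore amounts to bounding vertical tiles from below. The next lemma provides the lower bound.

\begin{lemma}\label{climb}
Let $P\in\Pipes(\omega)$. If $i<j$ and $\omega^{-1}(i)<\omega^{-1}(j)$, then the greatest height reached by pipe $i$ exceeds the greatest height reached by pipe $j$.
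\end{lemma}

\begin{proof}
Let $k$ be the greatest height of pipe $j$. The last edge of height $k$ on this pipe is either the west side of a horizontal tile or the edge where the pipe exits the grid. In both cases it is the east side of some tile $(a,b)$, and $h(a,b)=k$.

Since $a\ge\omega^{-1}(j)>\omega^{-1}(i)$, pipe $i$ passes through the north side of some tile $(a,b')$. Consider the cut which follows $C_0$, $R_{a-1}$, $C_b$ and $R_n$ in turn. Pipe $i$ precedes pipe $j$ on it, so $b'\le b$.

Suppose that the east sides of the tiles $(a,b'),\ldots,(a,b)$ are all occupied. Then $(a,b')$ is a cross tile, and the pipe on its east side is smaller than $i$ by Lemma \ref{sorting}(i). Each later tile in the list is horizontal or a cross tile, so the pipe on its east side is no larger than the pipe on its west side. This gives $j<i$, a contradiction.

Hence the east side of $(a,b'')$ is unoccupied for some $b'\le b''\le b$. Pipe $i$ therefore reaches the height
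\[h(a-1,b')\ge h(a-1,b'')>h(a,b'')\ge h(a,b)=k.\qedhere\]
\end{proof}

Define the \textbf{level} of a value $i$ by $\lev(i)=\lambda_{\omega^{-1}(i)}(\omega)$. An increasing subsequence of $\omega$ corresponds to one of $\omega^{-1}$ upon exchanging positions and values, so also $\lev(i)=\lambda_i(\omega^{-1})$.

\begin{restateA}
Let $\omega\in S_n$ be arbitrary and let $P\in\Pipes(\omega)$. Each pipe $i$ has at most $r_{\omega^{-1}(i)}-c_{\omega^{-1}(i)}$ up-elbows, including those in bumps. Some $P$ attains all $n$ bounds at once, and $(P,S)$ gives a maximal degree term of $\mathfrak G_\omega$ if and only if $P$ attains all of them and $S=U(P)$.
\end{restateA}

\begin{proof}
Apply Lemma \ref{climb} along a longest increasing subsequence starting with $i$. It shows that pipe $i$ reaches height at least $\lev(i)$, so $v_i\ge\lev(i)$. With $p=\omega^{-1}(i)$, Lemma \ref{counts}(i) gives
\[u_i=n-p-c_p-v_i\le n-p-c_p-\lambda_p=r_p-c_p.\]
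In particular, $P$ is tight exactly when $v_i=\lev(i)$ for all $i$. By Lemma \ref{counts}(ii),
\[|D(P)\cup S|\le|D(P)\cup U(P)|=\binom n2-\sum_iv_i\le\binom n2-\sum_p\lambda_p=\sum_pr_p.\]
Equality holds throughout if and only if $S=U(P)$ and $P$ is tight. At $\mathbf y=\mathbf 0$, terms of equal degree in \eqref{weigandt} have equal signs, so nothing cancels. The value $\sum_pr_p$ is attained by Theorem \ref{psw}, and the remaining claims follow.
\end{proof}

Theorem \ref{psw} was used only for the existence of a tight BPD. We construct tight BPDs directly in Section 3, so that theorem is in fact reproved here.

\begin{remark}
Not every vector below the bound occurs as $(u_1,\ldots,u_n)$, and we do not determine which ones do. For $\omega=1243$ the bound is $(1,1,0,0)$. If $u_2=0$, then pipe $2$ reaches height $2$, so $v_1=3$ by Lemma \ref{climb} and $u_1=0$.
\end{remark}

\section{Classification of Maximal Degree Bumpless Pipe Dreams}

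We first show that any BPD is determined by the sets $H_k=H_k(P)$ and $V_k=V_k(P)$. For sets $H_k,V_k\subseteq[n]$ of equal size, put
\[M_k(a)=|[a]\setminus H_k|,\qquad N_k(b)=|[b]\setminus V_k|,\qquad t_k=n-k-|V_k|,\]
\[I_k=\{(a,b):0\le a,b\le n,\ M_k(a)+N_k(b)\le t_k\}.\]
Each $I_k$ is closed under steps north and west. We always take $H_0=V_0=[n]$, so $I_0$ contains every vertex.

\begin{lemma}\label{encoding}
In any BPD, $H_k$ and $V_k$ are subsets of $[n-k]$ of equal size for $1\le k\le n$, and $h(a,b)\ge k$ if and only if $(a,b)\in I_k$. Conversely, given such subsets, suppose that
\begin{equation}\label{nested}
(a,b)\in I_{k+1}\ \Longrightarrow\ (a+1,b),\,(a,b+1)\in I_k\qquad(0\le k<n).
\end{equation}
Then they are the sets $H_k(P)$ and $V_k(P)$ of a unique BPD $P$.
\end{lemma}

\begin{proof}
The set $J=\{h<k\}$ is closed under steps south and east. Its minimal elements are $(n-k+1,0)$, $(0,n-k+1)$, and some vertices $(a_1,b_1),\ldots,(a_t,b_t)$ with
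\[n-k\ge a_1>\cdots>a_t\ge1,\qquad 1\le b_1<\cdots<b_t\le n-k.\]
Column $b$ has a vertical tile of height $k$ exactly when $b\le n-k$ and the highest vertices of $J$ on $C_{b-1}$ and $C_b$ lie on the same horizontal line. Hence $V_k=[n-k]\setminus\{b_1,\ldots,b_t\}$. Likewise $H_k=[n-k]\setminus\{a_1,\ldots,a_t\}$, and $t=t_k$.

For $a,b\le n-k$, we have $b_s\le b$ if and only if $s\le N_k(b)$, and $a_s\le a$ if and only if $s>t-M_k(a)$. So $(a,b)\in J$ if and only if $M_k(a)+N_k(b)>t$. If $a$ or $b$ exceeds $n-k$, both conditions hold. This proves the first statement, and with it uniqueness.

For the converse, put $h(a,b)=\max\{k\le n:(a,b)\in I_k\}$. By \eqref{nested}, the $I_k$ are nested and $h$ increases by $0$ or $1$ at each step north or west. The vertices $(a,0)$ and $(0,a)$ lie in $I_k$ exactly when $a\le n-k$, which gives \eqref{boundary}. So $h$ defines a BPD. By the computation above, the minimal vertices outside $I_k$ come from pairing $[n-k]\setminus H_k$ in decreasing order with $[n-k]\setminus V_k$ in increasing order. Hence this BPD has the given sets.
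\end{proof}

From now on we attach a row $n+1$ of vertical tiles and a column $n+1$ of horizontal tiles, and set $h=-1$ at the new vertices. The new tiles are the straight tiles of height $0$; they are not counted in $v_i$. Since $h$ is monotone, column $b$ has at most one vertical tile $\tV(k,b)$ of height $k$, and row $a$ has at most one horizontal tile $\tH(k,a)$ of height $k$. Whenever these tiles exist,
\begin{equation}\label{where}
\begin{aligned}
h(a,b)\ge k&\iff\tV(k,b)\text{ is strictly below row }a,\\
h(a,b)\ge k&\iff\tH(k,a)\text{ is strictly right of column }b.
\end{aligned}
\end{equation}
Write $X\preceq Y$ if tile $X$ is weakly south and weakly west of tile $Y$. By \eqref{where} and the monotonicity of $h$,
\begin{enumerate}
\item[(O1)] $\tV(k,b')\preceq\tV(l,b)$ if $k\le l$ and $b'\le b$;
\item[(O2)] $\tH(l,a')\preceq\tH(k,a)$ if $l\ge k$ and $a'\ge a$;
\item[(O3)] $\tV(k,b)\preceq\tH(k,a)$ if $h(a,b)\ge k$, and $\tH(k,a)\preceq\tV(k,b)$ otherwise.
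\end{enumerate}

\begin{lemma}\label{extreme}
In any BPD, and for $k\ge0$:
\begin{enumerate}
\item[(i)] the pipe in $\tV(k+1,b)$ is larger than every pipe crossing $C_b$ at height $k$;
\item[(ii)] the pipe in $\tH(k,a)$ is smaller than every pipe crossing $R_{a-1}$ at height $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of height $k$ on $C_b$ are the east sides of a run of consecutive tiles directly below $\tV(k+1,b)$. The top tile of the run has its north and east sides occupied, so it is a cross tile and its south side is occupied. Continuing downward, all tiles of the run are cross tiles, and (i) follows from Lemma \ref{sorting}(i).

Similarly, the edges of height $k$ on $R_{a-1}$ are the north sides of a run of cross tiles directly left of $\tH(k,a)$. This gives (ii).
\end{proof}

Fix $\omega$, and let
\[B_k=\{i:\lev(i)=k\},\qquad A_k=\{i:\lev(i)\ge k\}.\]
Up to indexing, the $B_k$ are the sets of values in the blobs of \cite{PSW}. If $i\in A_{k+1}$, then a longest increasing subsequence starting with $i$ contains a larger element of $B_k$, which lies to the right of $i$ in $\omega$.

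Lemma \ref{extreme} suggests two games, played with cards $1,\ldots,n$ on piles $0,1,2,\ldots$. They are similar in spirit to the multiline queues of Ferrari and Martin \cite{FM}. Let $V=(V_k)_{k\ge0}$ and $H=(H_k)_{k\ge0}$ be sequences of subsets of $[n]$, eventually empty, with $V_0=H_0=[n]$.

\medskip\noindent\textbf{The rising game} on $V$ starts with empty piles. At times $b=1,\ldots,n$, put card $b$ on pile $0$. Then, for each $k\ge1$ with $b\in V_k$, in increasing order, move the largest card of pile $k-1$ to pile $k$. Let $\mathcal V(\omega)$ be the set of $V$ for which no move draws on an empty pile and each pile $k$ ends as $B_k$.

\medskip\noindent\textbf{The falling game} on $H$ starts with each pile $k$ equal to $B_k$. At times $a=n,\ldots,1$, for each $k\ge0$ with $a\in H_k$, in decreasing order, move the smallest card of pile $k$ to pile $k-1$. A card leaving pile $0$ is discarded. Let $\mathcal H(\omega)$ be the set of $H$ for which no move draws on an empty pile and $\omega(a)$ is discarded at each time $a$.

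\medskip
For $V\in\mathcal V(\omega)$ and $H\in\mathcal H(\omega)$, let $\xi_k(b)$ be the card arriving on rising pile $k$ at time $b\in V_k$. Let $\eta_k(a)$ be the card leaving falling pile $k$ at time $a\in H_k$. Both $\xi_k$ and $\eta_k$ are bijections onto $A_k$, so $t_{k+1}=t_k+|B_k|-1$. Counting arrivals and departures gives
\begin{equation}\label{sizes}
\begin{aligned}
|\text{rising pile $k$ after the times}\le b|&=N_{k+1}(b)-N_k(b),\\
|\text{falling pile $k$ after the times}>a|&=M_{k+1}(a)-M_k(a).
\end{aligned}
\end{equation}

\begin{lemma}\label{nonempty}
We have $(A_k)_k\in\mathcal V(\omega)$ and $(\omega^{-1}(A_k))_k\in\mathcal H(\omega)$.
\end{lemma}

\begin{proof}
In the rising game, card $b$ is the largest card in play at time $b$, so it moves directly to pile $\lev(b)$.

In the falling game, suppose that just before time $a$ the remaining cards are $\omega(1),\ldots,\omega(a)$, each on its original pile. Any of these which is smaller than $\omega(a)$ has greater level. So $\omega(a)$ is the card chosen by every move at time $a$, and it is discarded.
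\end{proof}

\begin{proposition}\label{necessary}
If $P\in\Pipes(\omega)$ is tight, then $(V_k(P))_k\in\mathcal V(\omega)$ and $(H_k(P))_k\in\mathcal H(\omega)$.
\end{proposition}

\begin{proof}
Pipe $i$ reaches height $\lev(i)$, and $v_i=\lev(i)$. So it passes through vertical tiles of heights $0,\ldots,\lev(i)$, and then through horizontal tiles of heights $\lev(i),\ldots,0$. In this proof, let $\xi_k(b)$ and $\eta_k(a)$ denote the pipes in $\tV(k,b)$ and $\tH(k,a)$. We claim that
\begin{equation}\label{claim}
l\in\{k,k+1\},\ a\in H_k,\ b\in V_l,\ h(a,b)<k\quad\Longrightarrow\quad\eta_k(a)<\xi_l(b).
\end{equation}
This is vacuous for $k=0$, and we use induction on $k+l$.

Suppose $l=k$. The tile $\tH(k,a)$ is in a column $\le b$, so pipe $\eta_k(a)$ crosses $C_b$ at height at most $k-1$. If the height is $k-1$, apply Lemma \ref{extreme}(i). Otherwise the pipe passes through some $\tH(k-1,a')$ in a column $\le b$. Then $h(a',b)<k-1$, and induction applies.

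Suppose $l=k+1$, and write $\xi_{k+1}(b)=\xi_k(b')$. If $h(a,b')<k$, induction applies. Otherwise $\tV(k,b')$ is below row $a$, while $\tV(k+1,b)$ is above row $a$ because $h(a-1,b)\le k$. The pipe through these two tiles crosses $R_{a-1}$ at height $k$, and Lemma \ref{extreme}(ii) applies. This proves \eqref{claim}.

We now check, one move at a time, that the games move the cards $\xi_k(b)$ and $\eta_k(a)$. At the rising move for $b\in V_{k+1}$, pile $k$ contains $\xi_{k+1}(b)$. Let $j$ be another card on that pile. In the columns $\le b$, pipe $j$ has a vertical tile of height $k$ but none of height $k+1$. So either it crosses $C_b$ at height $k$, or it passes through some $\tH(k,a)$ with $h(a,b)<k$. By Lemma \ref{extreme}(i) or \eqref{claim}, $j<\xi_{k+1}(b)$.

At the falling move for $a\in H_k$, pile $k$ contains $\eta_k(a)$. Let $i$ be another card on that pile. The horizontal tile of height $k$ on pipe $i$ is above row $a$. Moreover, either $i\in B_k$ or the horizontal tile of height $k+1$ on pipe $i$ is in a row $\ge a$. So either pipe $i$ crosses $R_{a-1}$ at height $k$, or it passes through some $\tV(k,b)$ above row $a$, in which case $h(a,b)<k$. By Lemma \ref{extreme}(ii) or \eqref{claim}, $\eta_k(a)<i$.

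Thus card $i$ rises to pile $\lev(i)$, and the card discarded at time $a$ is $\eta_0(a)=\omega(a)$.
\end{proof}

For the converse we must show that any rising game is compatible with any falling game. This rests on the following inequalities.

\begin{lemma}\label{compatible}
Let $V\in\mathcal V(\omega)$, $H\in\mathcal H(\omega)$, and $k\ge0$.
\begin{enumerate}
\item[(i)] If $\xi_k(b)\le\eta_k(a)$, then $(a,b)\in I_k$.
\item[(ii)] If $\xi_{k+1}(b)\le\eta_k(a)$, then $(a-1,b)\in I_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe:
\begin{quote}
$(*)$ In the falling game, before a card $i\in A_{k+1}$ arrives on pile $k$, some larger card of $B_k$ has left that pile.
\end{quote}
Indeed, choose $j\in B_k$ larger than $i$ and to its right in $\omega$, so that $j$ is discarded before $i$. Card $j$ cannot leave a pile which contains $i$. If the two cards ever shared a pile, $i$ would therefore be discarded first.

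Statement (i) is trivial for $k=0$. Assuming it for $k$, we prove (ii) for $k$ and (i) for $k+1$.

\emph{Step 1: (ii) when $z=\eta_k(a)$ lies in $B_k$.} Here $\xi_{k+1}(b)<z$. Write $z=\xi_k(b')$, so that $M_k(a)+N_k(b')\le t_k$ by (i).

In the rising game, let $b^*\ge b$ be the last time at which a card smaller than $z$ leaves pile $k$. Card $z$ stays on pile $k$ from time $b'$ on, so $b^*<b'$. Just after time $b^*$, all cards on pile $k$ are smaller than the card that left, hence smaller than $z$. By the choice of $b^*$ they never leave, so they lie in $B_k$. By \eqref{sizes},
\[N_{k+1}(b)\le N_{k+1}(b^*)\le N_k(b')+|\{i\in B_k:i<z\}|.\]

In the falling game, just after time $a$, all cards on pile $k$ are larger than $z$. None lies in $A_{k+1}$, since otherwise $(*)$ would give a card larger than $z$ which left pile $k$ while $z$ was on it. By \eqref{sizes},
\[M_{k+1}(a-1)\le M_k(a)+|\{i\in B_k:i>z\}|.\]
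Adding the two bounds gives $M_{k+1}(a-1)+N_{k+1}(b)\le t_k+|B_k|-1=t_{k+1}$.

\emph{Step 2: (i) for $k+1$.} Let $\xi_{k+1}(b)\le\eta_{k+1}(a)$. By $(*)$, some card $\eta_k(a')\in B_k$ with $a'>a$ is larger than $\eta_{k+1}(a)$. Step 1 gives $(a'-1,b)\in I_{k+1}$, and so $(a,b)\in I_{k+1}$.

\emph{Step 3: (ii) when $\eta_k(a)\in A_{k+1}$.} Now $\eta_k(a)=\eta_{k+1}(a')$ with $a'\ge a$. Step 2 gives $(a',b)\in I_{k+1}$, and so $(a-1,b)\in I_{k+1}$.
\end{proof}

\begin{proposition}\label{sufficient}
For all $V\in\mathcal V(\omega)$ and $H\in\mathcal H(\omega)$, there is a tight $P\in\Pipes(\omega)$ with $V_k(P)=V_k$ and $H_k(P)=H_k$ for all $k$.
\end{proposition}

\begin{proof}
We first construct $P$. For $b\in V_k$, apply Lemma \ref{compatible}(i) with $\eta_k(a)=\xi_k(b)$. It gives $N_k(b)\le t_k$, so $b\le t_k+|V_k|=n-k$. Thus $V_k\subseteq[n-k]$, and likewise $H_k\subseteq[n-k]$.

To verify \eqref{nested}, let $(a,b)\in I_{k+1}$ and consider the two piles in \eqref{sizes}. If their sizes add up to at least $|B_k|$, then
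\[M_k(a)+N_k(b)\le t_{k+1}-|B_k|=t_k-1,\]
so $(a+1,b)$ and $(a,b+1)$ lie in $I_k$. Otherwise some $z\in B_k$ is on neither pile. Then $z=\xi_k(b')=\eta_k(a')$ with $b'>b$ and $a'>a$, and Lemma \ref{compatible}(i) gives $(a+1,b+1)\in I_k$. So \eqref{nested} holds, and Lemma \ref{encoding} provides a BPD $P$ with the required sets.

It remains to trace the pipes of $P$. Assign the card $\xi_k(b)$ to $\tV(k,b)$ and the card $\eta_k(a)$ to $\tH(k,a)$. Card $i$ is assigned to vertical tiles of heights $0,\ldots,\lev(i)$ and to horizontal tiles of heights $\lev(i),\ldots,0$. In this order they form a chain for $\preceq$, by (O1)--(O3) and Lemma \ref{compatible}(i). We call this chain the \textbf{route} of $i$.

Call a straight tile \textbf{good} if its pipe equals its card. If all straight tiles are good, then pipe $\eta_0(a)=\omega(a)$ exits in row $a$, and $v_i=\lev(i)$, as required. Suppose instead that $X$ is a $\preceq$-minimal straight tile which is not good, with card $i$ and pipe $j\ne i$. The tiles $\tV(0,b)$ are good, so $X$ is $\tV(k+1,b)$ or $\tH(k,a)$ for some $k\ge0$. Let $Q$ be the rectangle of tiles $\preceq X$. Every straight tile of $Q$ other than $X$ is good.

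\emph{Following pipe $i$.} The tile $Y$ preceding $X$ on the route of $i$ is good, so pipe $i$ passes through $Y$ and leaves it at height $k$. It meets no further straight tile in $Q$, because such a tile would be good and would lie on the route of $i$ strictly between $Y$ and $X$. Hence pipe $i$ leaves $Q$ at height $k$.

If $X=\tV(k+1,b)$, then $h>k$ along the top of $Q$, so the pipe leaves across $C_b$. If $X=\tH(k,a)$, then $h<k$ along the right side of $Q$, so the pipe leaves across $R_{a-1}$. By Lemma \ref{extreme},
\begin{equation}\label{first}
i<j\ \text{ if $X$ is vertical},\qquad i>j\ \text{ if $X$ is horizontal}.
\end{equation}

\emph{Following card $j$.} Let $Y'$ be the last straight tile on pipe $j$ before $X$. It is good, and it is either vertical of height $k$ or horizontal of height $k+1$. Let $X'$ be the tile after $Y'$ on the route of $j$. It is either vertical of height $k+1$ or horizontal of height $k$. Also $X'\notin Q$, since otherwise $X'$ would be good and pipe $j$ would meet it between $Y'$ and $X$. There are four cases.
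\begin{itemize}
\item $X=\tV(k+1,b)$ and $Y'=\tH(k+1,a')$. Since $Y'\preceq X$, (O3) gives $h(a',b)<k+1$. So $j<i$ by Lemma \ref{compatible}(i).
\item $X=\tV(k+1,b)$ and $Y'=\tV(k,b')$. Then $b'\le b$. Card $j$ does not leave rising pile $k$ at a time $\le b$, as (O1) would then put $X'$ in $Q$. So $j$ is on that pile when $i$ is drawn from it, and $j<i$.
\item $X=\tH(k,a)$ and $X'=\tH(k,a')$. Then $a'<a$ by (O2). Either $Y'$ is vertical and $j\in B_k$, or $Y'=\tH(k+1,a'')$ with $a''\ge a$. In both situations $j$ is on falling pile $k$ when $i$ is drawn from it, so $j>i$.
\item $X=\tH(k,a)$ and $X'=\tV(k+1,b')$. If $j<i$, then Lemma \ref{compatible}(ii) gives $h(a-1,b')\ge k+1$, and hence $h(a,b')\ge k$. By \eqref{where}, $X'$ is in a row $\ge a$ and $X$ is right of column $b'$. This puts $X'$ in $Q$. So $j>i$.
\end{itemize}
Each case contradicts \eqref{first}. Hence every straight tile is good.
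\end{proof}

Finally, we show that the rising game computes the left key.

\begin{lemma}\label{keys}
We have $V\in\mathcal V(\omega)$ if and only if $V_1,V_2,\ldots$ are the columns of a tableau in $\mathcal T(\lambda(\omega^{-1}))$.
\end{lemma}

\begin{proof}
The rising game never draws on an empty pile exactly when $|V_{k+1}\cap[b]|\le|V_k\cap[b]|$ for all $k$ and $b$. This says that $V_1,V_2,\ldots$ are the columns of a semistandard tableau. Assume this, and fix $k\ge1$. Let $E$ be the set of cards which reach pile $k$, and let $K$ be column $k$ of the left key. Since $A_k=\{i:\lambda_i(\omega^{-1})\ge k\}$, it suffices to show that $E=K$.

Fix $q\ge0$, and call a number \emph{big} if it exceeds $q$. A \emph{ladder} of size $m$ is an array of big numbers $b_{l,s}\in V_l$, for $0\le l\le k$ and $1\le s\le m$, which increases strictly in $s$ and weakly in $l$. We show that the numbers of big elements of $E$ and of $K$ both equal the maximal size of a ladder. As $q$ is arbitrary, this gives $E=K$.

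For each $l$, sort the times at which the big cards of $E$ reach pile $l$. The result is a ladder. Conversely, given a ladder, we claim that at least $s$ big cards reach pile $l$ by time $b_{l,s}$. This is clear for $l=0$. At the move from pile $l$ at time $b_{l+1,s}$, induction shows that at least $s$ big cards have reached pile $l$ and at least $s-1$ have left it. So either $s$ have already left, or the pile holds a big card and a big card is moved. This proves the claim.

Now put $K^k=V_k$ and $K^l=V_l\triangleleft K^{l+1}$, so that $K^0=K^1=K$. The matching which defines $\triangleleft$ preserves order. So if $K$ has $m$ big elements, the $m$ largest elements of the sets $K^l$ form a ladder. Conversely, given a ladder of size $m$, we claim that the $s$th largest element of $K^l$ is at least $b_{l,m+1-s}$. This is clear for $l=k$. For $l<k$, by induction on $k-l$ and $s$, the number $b_{l,m+1-s}$ does not exceed the $s$th largest element of $K^{l+1}$, and is smaller than the $s-1$ elements of $V_l$ already matched. It is therefore available at the $s$th step of the matching, which proves the claim. Taking $l=0$ shows that $K$ has at least $m$ big elements.
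\end{proof}

\begin{restateB}
For every $\omega\in S_n$, sending $P$ to the two tableaux with columns $H_1(P),H_2(P),\ldots$ and $V_1(P),V_2(P),\ldots$ is a bijection from the tight BPDs of $\omega$ to $\mathcal T(\lambda(\omega))\times\mathcal T(\lambda(\omega^{-1}))$.
\end{restateB}

\begin{proof}
By Lemma \ref{encoding} and Propositions \ref{necessary} and \ref{sufficient}, the map $P\mapsto(H,V)$ is a bijection from the tight BPDs of $\omega$ to $\mathcal H(\omega)\times\mathcal V(\omega)$. Both factors are nonempty by Lemma \ref{nonempty}, so each is the image of the corresponding projection.

A BPD of $\omega$ is tight exactly when it has $2\sum_p\lambda_p(\omega)$ straight tiles of positive height, and this number is the same for $\omega^{-1}$. By Lemma \ref{sorting}(iii), transposition is therefore a bijection between the tight BPDs of $\omega$ and those of $\omega^{-1}$. It exchanges $H$ and $V$, so $\mathcal H(\omega)=\mathcal V(\omega^{-1})$. Now apply Lemma \ref{keys} to $\omega$ and to $\omega^{-1}$.
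\end{proof}

\begin{proof}[Proof of Corollary \ref{atoms}]
By \eqref{weigandt} and Theorem \ref{main}, $\mathfrak{CM}_\omega(\mathbf x;\mathbf y)$ is the sum over tight $P$ of the monomials $\prod_{(a,b)\in D(P)\cup U(P)}x_ay_b$. If $P$ corresponds to $(T,T')$, then Lemma \ref{counts}(ii) shows that its monomial is $(\mathbf x^\delta/\mathbf x^T)(\mathbf y^\delta/\mathbf y^{T'})$. Summing over the product in Theorem \ref{bijection} gives the first formula. Setting every $y_b=1$ gives the second.
\end{proof}

\begin{remark}
The pair in Lemma \ref{nonempty} gives the monomial whose exponents in $\mathbf x$ and $\mathbf y$ are the Rajchgot codes of $\omega$ and $\omega^{-1}$. Only one marked BPD has this monomial \cite{PSW}, so it is the one produced by the algorithm of Han and Sun \cite{HS}. Lemma \ref{encoding} describes it without an algorithm: $h(a,b)\ge k$ if and only if
\[|\{p\le a:\lambda_p(\omega)<k\}|+|\{i\le b:\lambda_i(\omega^{-1})<k\}|\le|\{p:\lambda_p(\omega)<k\}|-k.\]
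\end{remark}

\begin{example}\label{ex}
The permutation $\omega=142365$ is not vexillary. It has $\lambda(\omega)=(3,1,2,1,0,0)$ and $\lambda(\omega^{-1})=(3,2,1,1,0,0)$, and the bounds for pipes $1,\ldots,6$ are $2,1,1,1,0,0$. The only choice for $V$ has columns $\{1,2,3,4\}$, $\{1,2\}$, $\{1\}$. The two choices for $H$ have columns $\{1,2,3,4\}$, $\{1,3\}$, and either $\{1\}$ or $\{2\}$. Figure \ref{fig} shows the two tight BPDs. In both, the up-elbow of pipe $4$ lies in a bump.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\foreach \s in {0,9}{
\begin{scope}[shift={(\s,0)}]
\draw[gray,very thin] (0,0) grid (6,6);
\foreach \i/\w in {1/1,2/4,3/2,4/3,5/6,6/5}
 {\node at (\i-.5,-.45) {\i}; \node at (6.45,6.5-\i) {\w};}
\draw[thick,rounded corners=7pt] (1.5,0)--(1.5,2.5)--(2.5,2.5)--(2.5,3.5)--(6,3.5);
\draw[thick,rounded corners=7pt] (2.5,0)--(2.5,1.5)--(4.5,1.5)--(4.5,2.5)--(6,2.5);
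\draw[thick,rounded corners=7pt] (3.5,0)--(3.5,2.5)--(4.5,2.5)--(4.5,4.5)--(6,4.5);
\draw[thick,rounded corners=7pt] (4.5,0)--(4.5,.5)--(6,.5);
\draw[thick,rounded corners=7pt] (5.5,0)--(5.5,1.5)--(6,1.5);
\foreach \a/\b/\k in {6/1/1,6/2/1,6/3/1,6/4/1,5/1/2,5/2/2,4/1/3,1/6/1,2/6/1,3/6/1,4/6/1,1/5/2,3/4/2}
 {\node[scale=.6] at (\b-.22,6.78-\a) {\k};}
\end{scope}}
\draw[thick,rounded corners=7pt] (.5,0)--(.5,3.5)--(1.5,3.5)--(1.5,4.5)--(2.5,4.5)--(2.5,5.5)--(6,5.5);
\node[scale=.6] at (3.78,5.78) {3};
\draw[thick,rounded corners=7pt] (9.5,0)--(9.5,3.5)--(10.5,3.5)--(10.5,4.5)--(12.5,4.5)--(12.5,5.5)--(15,5.5);
\node[scale=.6] at (11.78,4.78) {3};
\end{tikzpicture}
\caption{The tight BPDs of $142365$. Each straight tile is labeled with its height.}
\label{fig}
\end{figure}

\begin{example}
For $\omega=1275463$ we have $\lambda(\omega)=\lambda(\omega^{-1})=(3,2,0,1,1,0,0)$. The tableaux with this left key have first column $\{1,2,4,5\}$, followed by $\{1,2\},\{1\}$, by $\{1,3\},\{1\}$, or by $\{1,3\},\{2\}$. Theorem \ref{bijection} gives $3\cdot3=9$ tight BPDs, in agreement with the list in \cite[Example 2.1]{Haf}.
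\end{example}

\end{document}
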